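\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{center}
{\Large\bf Graph monomials and a basis for the covariants of binary forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm

\noindent{\bf Abstract.} The number of linearly independent covariants of a binary form has been known since Cayley and Sylvester. It is equally classical that the covariants are spanned by symmetrized graph monomials. However, many of these vanish, and the others satisfy complicated relations. Explicit bases made of such monomials have been available only in special ranges, and Mulay has asked for a construction that reaches all semi-invariants. We give such a construction. For every order, degree and weight, we write down a family of multigraphs whose symmetrized monomials form a basis. The main ingredient is a sparse graph on the cells of a partition, whose rows can be recovered from its colorings. The same multigraphs determine a second basis, consisting of iterated transvectants. Both results hold for arbitrary systems of binary forms.

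\section{Introduction}

A graph $G$ on the vertices $1,2,\ldots,m$ may have multiple edges, but no loops. If $e_G(u,v)$ is the number of edges joining $u$ and $v$, then the graph monomial of $G$ and its symmetrization are
\[M_G=\prod_{u<v}(z_u-z_v)^{e_G(u,v)},\qquad [G]=\sum_{\pi\in S_m}M_G(z_{\pi(1)},\ldots,z_{\pi(m)}).\]
We name a graph by its monomial. Thus $(12)^2(13)$ has two edges joining $1$ and $2$, and one joining $1$ and $3$. The number of edges at a vertex is its valency.

For now, work over a field $K$ of characteristic zero. A polynomial $P$ is translation invariant if $P(z_1+t,\ldots,z_m+t)=P(z_1,\ldots,z_m)$ identically in $t$. Let $I(m,p,w)$ be the space of symmetric, translation invariant polynomials in $z_1,\ldots,z_m$ that are homogeneous of degree $w$ and have degree at most $p$ in each variable. If $G$ has $w$ edges and all its valencies are at most $p$, then $[G]\in I(m,p,w)$.

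These spaces describe the binary form
\[f=\sum_{j=0}^n\binom nj a_jx_1^{n-j}x_2^j\]
in two ways; see \cite{GY,KR}. A covariant of $f$ of degree $d$ and order $nd-2w$ is determined by its leading coefficient, which is called a semi-invariant of degree $d$ and weight $w$. The invariants are the case $2w=nd$. In terms of the roots $z_1,\ldots,z_n$ of $f$, these semi-invariants are the expressions $a_0^dP$ with $P\in I(n,d,w)$. In the symbolic notation, they are the images of the elements of $I(d,n,w)$ under the linear map $z_1^{j_1}\cdots z_d^{j_d}\mapsto a_{j_1}\cdots a_{j_d}$, which is injective on symmetric polynomials.

The dimension of these spaces was found by Cayley \cite{Cay}, and his formula was proved by Sylvester \cite{Syl1}.

\begin{theorem}\label{thmCS}
If $2w\leq mp$, then $\dim I(m,p,w)$ is the coefficient of $q^w$ in $(1-q)\binom{m+p}{m}_q$. Otherwise it is zero.
\end{theorem}

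Graphs were brought into the subject by Sylvester \cite{Syl2} and Petersen \cite{Pet}. In their language, the first fundamental theorem takes the following form \cite{KR,OS}.

\begin{theorem}\label{thmFFT}
The space $I(m,p,w)$ is spanned by the polynomials $[G]$, where $G$ has $m$ vertices, $w$ edges and valencies at most $p$.
\end{theorem}

This spanning set is very redundant. For instance, $[(12)(13)(23)]=0$, and on four vertices we have $[(12)^2(34)^2]=2[(13)(14)(23)(24)]$. Sylvester and Petersen already tried to find out which graphs give a nonzero polynomial; see Sabidussi \cite{Sab} for the history. One would like to go further and name as many graphs as Theorem \ref{thmCS} predicts, with linearly independent symmetrizations. Alexandersson and Shapiro \cite{AS} did so in the stable range, where $m$ and $p$ impose no restriction.

\begin{theorem}\label{thmAS}
Suppose that $m\geq2w$ and $p\geq w$. Take the graphs with $m$ vertices and $w$ edges whose components are isolated vertices or stars with at least two edges, one from each isomorphism class. Their symmetrizations form a basis of $I(m,p,w)$.
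\end{theorem}

This range contains no invariants of positive weight. Outside it, Mulay \cite{Mul} found a sufficient condition for $[G]\neq0$, and used it to build linearly independent families and to bound the dimension from below. He expressed the hope that a generalization would allow the construction of all semi-invariants from symmetrized graph monomials.

On the enumerative side, O'Hara \cite{OH} proved combinatorially that the numbers in Theorem \ref{thmCS} are nonnegative, and Zeilberger \cite{Zei} recast her argument as the KOH identity. By iterating this identity, Pak, Panova and Swanson \cite{PPS} recently obtained a positive formula.

\begin{theorem}\label{thmPPS}
The dimension of $I(m,p,w)$ is the number of marked KOH trees with parameters $p$, $m$ and $w$.
\end{theorem}

We shall turn each of these trees into a graph. It is convenient to write the trees as sequences, which we call codes, and to allow several groups of variables.

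A \emph{type} is a nonempty sequence $\sigma=((m_1,p_1),\ldots,(m_s,p_s))$ of pairs of integers with $m_i\geq1$ and $p_i\geq0$. Its vertex set $V(\sigma)=\{1,\ldots,m_1+\cdots+m_s\}$ is cut into consecutive intervals of sizes $m_1,\ldots,m_s$, called classes. Each vertex of the $i$-th class has \emph{capacity} $p_i$, and $|\sigma|=\sum m_ip_i$ is the total capacity. Let $S(\sigma)$ be the group of permutations that preserve every class.

We define $I(\sigma,w)$ to be the space of $S(\sigma)$-invariant, translation invariant polynomials in the variables $z_v$, $v\in V(\sigma)$, that are homogeneous of degree $w$ and whose degree in each $z_v$ is at most the capacity of $v$. A graph on $V(\sigma)$ is \emph{admissible} if no valency exceeds the corresponding capacity. For such a graph, $[G]$ now denotes the symmetrization of $M_G$ over $S(\sigma)$. The type $((m,p))$ gives back $I(m,p,w)$.

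Suppose that $\sigma$ has at least two vertices. A \emph{move} $\alpha$ has a weight $\wt(\alpha)$ and leads to a new type $\sigma^\alpha$, as follows.
\begin{itemize}
\item If some $m_i\geq2$, the first such class is called \emph{active}; write $(m,p)$ for its pair. A move is a partition $\lambda$ of $m$ whose number of parts $\ell(\lambda)$ satisfies $2(\ell(\lambda)-1)\leq p$. Its weight is $2\sum_j(j-1)\lambda_j$. If $\lambda$ has the distinct parts $b_1>\cdots>b_h$ with frequencies $g_1,\ldots,g_h$, we replace $(m,p)$ by the pairs $(g_1,p_\lambda(b_1)),\ldots,(g_h,p_\lambda(b_h))$, where
\[p_\lambda(b)=b(p+2)-2\sum_j\min(b,\lambda_j).\]
\item If every $m_i=1$, a move is an integer $k$ with $0\leq k\leq\min(p_1,p_2)$. Its weight is $k$. We replace $(1,p_1),(1,p_2)$ by $(1,p_1+p_2-2k)$.
\end{itemize}
The new capacities are nonnegative, because $p_\lambda(b)\geq b(p+2-2\ell(\lambda))$. Every move lowers the total capacity by twice its weight. It also lowers the number of vertices, unless it is the partition $(1^m)$, which has positive weight. So there are only finitely many sequences of successive moves.

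A \emph{code} of $\sigma$ is a sequence of successive moves that starts at $\sigma$ and ends at a type with one vertex. Its weight is the sum of the weights of its moves. For example,
\[((4,4))\xrightarrow{(2,1,1)}((1,4),(2,0))\xrightarrow{(2)}((1,4),(1,0))\xrightarrow{0}((1,4))\]
is a code of weight $6$. Up to notation, the codes of $((m,p))$ are the marked KOH trees. The partitions list the internal nodes, and the integers are the differences of consecutive marks.

In Section \ref{seccon} we attach to each code $c$ an admissible graph $G(c)$ with $\wt(c)$ edges, by a direct rule that involves no algebra. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $\sigma$ be a type, and let the characteristic of $K$ be zero or greater than every $m_i$. As $c$ runs over the codes of $\sigma$ of weight $w$, the polynomials $[G(c)]$ form a basis of $I(\sigma,w)$.
\end{theorem}

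In particular, the types $((n,d))$ and $((d,n))$ give bases of the semi-invariants of a binary $n$-ic in every degree and weight, the first in the roots and the second in symbolic form. For invariants, all the graphs are regular.

The other classical source of covariants is the transvectant
\[(g,h)_e=\Omega^e\,g(x)h(y)\big|_{y=x},\qquad
\Omega=\frac{\partial^2}{\partial x_1\partial y_2}-\frac{\partial^2}{\partial x_2\partial y_1},\]
where we omit the usual normalizing factor. Gordan \cite{Gor} showed that iterated transvectants span all covariants, and again the spanning set is very redundant. Let $f_1,\ldots,f_s$ be generic binary forms of orders $p_1,\ldots,p_s$. From $c$ and $G(c)$ we shall read off a single iterated transvectant $T(c)$ of these forms.

\begin{theorem}\label{thmtrans}
Let $K$ have characteristic zero. As $c$ runs over the codes of $\sigma$ of weight $w$, the transvectants $T(c)$ form a basis of the joint covariants of $f_1,\ldots,f_s$ that have degree $m_i$ in $f_i$ and order $|\sigma|-2w$.
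\end{theorem}

Table \ref{tab} shows both bases for the covariants of degree four of a binary quartic. It agrees with Theorem \ref{thmCS}, since $(1-q)\binom84_q$ begins with $1+q^2+q^3+2q^4+2q^6+q^8$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|l|}
\hline
code $c$ & $w$ & $G(c)$ & $T(c)$\\ \hline
$(4)$ & $0$ & no edges & $f^4$\\
$(3,1),\ 0$ & $2$ & $(14)(24)$ & $(f^3,f)_2$\\
$(3,1),\ 1$ & $3$ & $(14)^2(24)$ & $(f^3,f)_3$\\
$(3,1),\ 2$ & $4$ & $(14)^3(24)$ & $(f^3,f)_4$\\
$(2,2),\ (2)$ & $4$ & $(13)(14)(23)(24)$ & $(f^2,f^2)_4$\\
$(2,2),\ (1,1),\ (2)$ & $6$ & $(13)^3(14)(23)(24)$ & $(f^2,f^2)_6$\\
$(2,2),\ (1,1),\ (1,1),\ (2)$ & $8$ & $(13)^3(14)(23)(24)^3$ & $(f^2,f^2)_8$\\
$(2,1,1),\ (2),\ 0$ & $6$ & $(13)(14)(23)(24)(34)^2$ & $(f^2,(f,f)_2)_4$\\ \hline
\end{tabular}
\caption{The eight codes of the type $((4,4))$.}\label{tab}
\end{table}

\begin{remark}
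The index set comes from \cite{OH,PPS,Zei}. The filtration of symmetric polynomials by their restrictions to diagonals, together with Lemma \ref{lemdiv}, is due to Stoyanovsky and Feigin \cite{SF}; see also \cite{AKS}. The link between independent sets and the vanishing of graph monomials goes back to Li and Li \cite{LL}, and Pakatchi \cite{Pak} has built symmetrized monomials of regular graphs with prescribed behavior on diagonals. What we add is a way of realizing every step of the iterated filtration by one graph, without exceeding any capacity. The proofs do not use Theorems \ref{thmCS}--\ref{thmPPS}.
\end{remark}

Section \ref{seccon} contains the construction, and Section \ref{seccol} proves the coloring property on which it rests. In Section \ref{secsym} we define the symbols of a polynomial. Linear independence is proved in Section \ref{seclow} and spanning in Section \ref{secup}. Section \ref{sectr} deals with transvectants, and Section \ref{secrem} collects some consequences.

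\section{Construction}\label{seccon}

Let $\sigma$ have an active class of size $m$ and capacity $p$, and let $\mu$ be any partition of $m$. We identify the vertices of the active class with the cells of the Ferrers diagram of $\mu$, read row by row. The cell in row $i$ and column $t$ is written $(i,t)$. Let $\varphi_\mu$ be the order-preserving map from $V(\sigma)$ onto an initial segment of the positive integers whose fibers are the rows of $\mu$ and the single vertices outside the active class. If $\mu$ is a move, then the image of $\varphi_\mu$ is $V(\sigma^\mu)$, and rows of equal length give vertices of the same class. For an integer move $k$, let $\varphi_k:V(\sigma)\to V(\sigma^k)$ be the order-preserving surjection that merges the vertices $1$ and $2$.

Each move $\alpha$ has a \emph{frame} $F_\alpha$, which is a graph on $V(\sigma)$.
\begin{itemize}
\item For a partition $\lambda$, take each pair of rows $i<j$ and each $t$ with $1\leq t\leq\lambda_j$. Join the cell $(j,t)$ to the cells
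\[(i,t)\quad\text{and}\quad(i,t+1),\]
where $(i,\lambda_i+1)$ is to be read as $(i,1)$. If $\lambda_i=1$, this gives a double edge.
\item For an integer $k$, join the vertices $1$ and $2$ by $k$ edges.
\end{itemize}
Thus the edges between rows $i<j$ form a path if $\lambda_i>\lambda_j$ and a cycle if $\lambda_i=\lambda_j$. In both cases there are $2\lambda_j$ of them, so $F_\alpha$ always has $\wt(\alpha)$ edges. Figure \ref{figframe} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=2pt}]
\node (1) at (0,0) {$1$}; \node (2) at (1.8,0) {$2$}; \node (3) at (3.6,0) {$3$};
\node (4) at (0,-1.3) {$4$}; \node (5) at (1.8,-1.3) {$5$}; \node (6) at (3.6,-1.3) {$6$};
\node (7) at (0,-2.6) {$7$};
\draw (1)--(4)--(2)--(5)--(3)--(6)--(1);
\draw (4)--(7)--(5); \draw (7)--(2); \draw (7) to[bend left=40] (1);
\end{tikzpicture}
\caption{The frame of $\lambda=(3,3,1)$.}\label{figframe}
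\end{figure}

The \emph{free capacity} of a vertex is its capacity minus its valency in $F_\alpha$.

\begin{lemma}\label{lemcap}
All free capacities are nonnegative. For each $u\in V(\sigma^\alpha)$, the free capacities in the fiber $\varphi_\alpha^{-1}(u)$ add up to the capacity of $u$.
\end{lemma}
\begin{proof}
This is clear for an integer move. For a partition $\lambda$, a cell has exactly two edges to each earlier row and at most two edges to each later row. Its valency is therefore at most $2(\ell(\lambda)-1)\leq p$. The free capacities in row $i$ add up to
\[\lambda_ip-2\sum_{j\neq i}\min(\lambda_i,\lambda_j)=p_\lambda(\lambda_i).\]
The vertices outside the active class keep their capacities.
\end{proof}

Let $H$ be an admissible graph on $V(\sigma^\alpha)$. A \emph{lift} of $H$ is an admissible graph on $V(\sigma)$ obtained from $F_\alpha$ by adding, for each edge $uv$ of $H$, one edge between the fibers of $u$ and $v$. Lemma \ref{lemcap} shows that lifts exist. To single one out, take the edges of $H$ in lexicographic order, and attach each end to the smallest vertex of its fiber whose capacity is not yet used up. We denote the result by $L_\alpha(H)$.

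For a code $c=(\alpha_1,\ldots,\alpha_N)$, we now define
\[G(c)=L_{\alpha_1}L_{\alpha_2}\cdots L_{\alpha_N}(\bullet),\]
where $\bullet$ is the graph with one vertex. This graph is admissible and has $\wt(c)$ edges. The proofs below remain valid for any other choice of lifts.

We next define $T(c)$. After any number of moves, a vertex of the current type stands for an interval of $V(\sigma)$, namely its preimage under the maps $\varphi_{\alpha_j}$ used so far. We call this interval a \emph{cluster}. At the start the clusters are single vertices, and each vertex of the $i$-th class is labeled with $f_i$. At each move, merge the clusters in each fiber one at a time, from left to right. When clusters with labels $g$ and $h$ are merged, give their union the label $(g,h)_e$, where $e$ is the number of edges of $G(c)$ between them. The label of the last cluster is $T(c)$.

\begin{example}
The invariants of degree six of a binary sextic correspond to $\sigma=((6,6))$ and $w=18$. One code is $(2,2,2),(1,1,1),(3)$, which passes through the types $((3,4))$, $((3,0))$ and $((1,0))$. Its last two moves give the graph $H=(12)^2(13)^2(23)^2$. The frame of $(2,2,2)$ is the octahedron $F$ with rows $\{1,2\},\{3,4\},\{5,6\}$, and every free capacity is $2$. The edges of $H$ lift to $(13)^2(25)^2(46)^2$. Hence
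\[G(c)=F\cdot(13)^2(25)^2(46)^2,\qquad T(c)=((f^2,f^2)_6,f^2)_{12}.\]
There are two other codes of weight $18$. They begin with $(3,3)$ and $(2,2,1,1)$, and their graphs are
\begin{gather*}
(14)^5(25)^5(36)^5(16)(24)(35),\\
(13)^3(24)^3(56)^2(14)(23)(15)(25)(35)(45)(16)(26)(36)(46).
\end{gather*}
Their transvectants are $(f^3,f^3)_{18}$ and $((f^2,f^2)_8,(f,f)_2)_8$.
\end{example}

\section{Colorings}\label{seccol}

A set of vertices is independent if no edge joins two of its members. The rows of $\lambda$ are independent in $F_\lambda$. We show that no other division into independent sets does as well.

\begin{theorem}\label{thmcol}
Suppose that the cells of $\lambda$ are divided into independent sets of $F_\lambda$ with sizes $\mu_1\geq\mu_2\geq\cdots$, and that $\mu\geq\lambda$ in lexicographic order. Then these sets are the rows of $\lambda$. In particular, $\mu=\lambda$.
\end{theorem}
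\begin{proof}
We use induction on the number of rows. Put $b=\lambda_1$, and let $A$ be one of the sets of size $\mu_1\geq b$. Any two cells in the same column are adjacent, and there are $b$ columns. So $A$ has exactly one cell $(i_t,t)$ in each column $t=1,\ldots,b$.

If $i_{t+1}<i_t$, then $(i_t,t)$ is adjacent to $(i_{t+1},t+1)$. It follows that
\[i_1\leq i_2\leq\cdots\leq i_b.\]
Row $i_b$ has length $b$, and hence so does row $i_1$. If $i_1<i_b$, then $(i_b,b)$ is adjacent to $(i_1,b+1)=(i_1,1)$, which is impossible. Therefore all the $i_t$ are equal, and $A$ is a row of length $b$.

The edges between two rows depend only on their lengths and on which of them comes first. Deleting $A$ thus leaves the frame of $(\lambda_2,\lambda_3,\ldots)$, divided into independent sets with sizes $(\mu_2,\mu_3,\ldots)\geq(\lambda_2,\lambda_3,\ldots)$. The induction hypothesis applies to these.
\end{proof}

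\begin{remark}
A more obvious graph with the same number of edges between any two rows is obtained by joining every two cells of a column twice. In the symbolic notation it gives a product of Hankel determinants. For this graph the theorem fails, since the colors can be permuted in each column separately. For $\lambda=(2,2)$ it is $(13)^2(24)^2$, in which $\{1,4\}$ and $\{2,3\}$ are independent. Moving one edge of each pair to the next column removes this freedom.
\end{remark}

\section{Symbols}\label{secsym}

From here through Section \ref{secup}, the characteristic is as in Theorem \ref{thmmain}. Moves never increase the largest size of a class, so the assumption is inherited by $\sigma^\alpha$.

Among partitions of $m$, we say that $\mu$ \emph{precedes} $\lambda$ if $\mu$ is lexicographically larger. Among integer moves, a smaller one precedes a larger one. Of two distinct codes of $\sigma$, neither is an initial segment of the other, and we compare them at the first move where they differ.

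Let $\sigma$ have an active class of size $m$ and capacity $p$. For a partition $\lambda$ of $m$, let $\rho_\lambda$ be the substitution $z_v\mapsto y_{\varphi_\lambda(v)}$. Write $\eta_i$ for the variable to which row $i$ is sent, and put
\[\Delta_\lambda=\rho_\lambda M_{F_\lambda}=\prod_{i<j}(\eta_i-\eta_j)^{2\lambda_j}.\]
The next lemma is due to Stoyanovsky and Feigin \cite{SF}. We include its short proof.

\begin{lemma}\label{lemdiv}
Let $\lambda$ be any partition of $m$, and let $P\in I(\sigma,w)$. If $\rho_\mu P=0$ for every partition $\mu$ that precedes $\lambda$, then $\Delta_\lambda$ divides $\rho_\lambda P$.
\end{lemma}
\begin{proof}
Fix rows $i<j$, and put $a=\lambda_i$ and $b=\lambda_j$. Apply $\rho_\lambda$ to all variables except those in these two rows. Suppressing the other variables, write the result as $R(s_1,\ldots,s_a,t_1,\ldots,t_b)$. It is symmetric in the $a+b$ variables shown.

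Form $\mu$ from $\lambda$ by replacing the parts $a$ and $b$ with one part $a+1$ and $b-1$ parts equal to $1$. Since $a\geq b$, the partitions $\mu$ and $\lambda$ have the same parts greater than $a+1$, while $\mu$ has one more part equal to $a+1$. So $\mu$ precedes $\lambda$. By the symmetry of $P$, the equation $\rho_\mu P=0$ says that
\[R(\underbrace{\eta_i,\ldots,\eta_i}_{a+1},t_2,\ldots,t_b)=0.\]
Differentiate with respect to $\eta_i$. By symmetry, $(a+1)\,\partial R/\partial t_1$ vanishes at the same arguments. Moreover, $a+1\neq0$ in $K$, because $a+1\leq m$. Hence $(t_1-\eta_i)^2$ divides $R(\eta_i,\ldots,\eta_i,t_1,\ldots,t_b)$.

The same holds for $t_2,\ldots,t_b$, so $\prod_l(t_l-\eta_i)^2$ divides this polynomial. On setting every $t_l$ equal to $\eta_j$, we find that $(\eta_i-\eta_j)^{2b}$ divides $\rho_\lambda P$. The factors belonging to different pairs of rows are coprime, and the lemma follows.
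\end{proof}

For each move $\alpha$, we define a subspace $U_\alpha$ of $I(\sigma,w)$ and a linear map $\partial_\alpha$ on it. We call $\partial_\alpha P$ the \emph{symbol} of $P$.
\begin{itemize}
\item For a partition $\lambda$, the space $U_\lambda$ consists of the $P$ such that $\rho_\mu P=0$ for all partitions $\mu$ preceding $\lambda$, whether or not they are moves. We put $\partial_\lambda P=\rho_\lambda P/\Delta_\lambda$.
\item For an integer $k$, the space $U_k$ consists of the $P$ divisible by $(z_1-z_2)^k$. We obtain $\partial_kP$ from $P/(z_1-z_2)^k$ by the substitution $z_v\mapsto y_{\varphi_k(v)}$.
\end{itemize}

\begin{lemma}\label{lemsym}
The map $\partial_\alpha$ sends $U_\alpha$ into $I(\sigma^\alpha,w-\wt(\alpha))$. If the move $\beta$ precedes $\alpha$, then $U_\alpha\subseteq U_\beta$ and $\partial_\beta$ vanishes on $U_\alpha$.
\end{lemma}
\begin{proof}
In both cases the symbol is a translation invariant polynomial, homogeneous of degree $w-\wt(\alpha)$. For a partition $\lambda$, both $\rho_\lambda P$ and $\Delta_\lambda$ are invariant under $S(\sigma^\lambda)$, and the degree of their quotient in $\eta_i$ is at most
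\[\lambda_ip-2\sum_{j\neq i}\min(\lambda_i,\lambda_j)=p_\lambda(\lambda_i).\]
For an integer $k$, the group $S(\sigma^k)$ is trivial, and the degree in $y_1$ is at most $(p_1-k)+(p_2-k)$. The degrees in the other variables do not increase. This proves the first statement. The second is immediate from the definitions.
\end{proof}

We can therefore iterate symbols. A type with one vertex has $I(\sigma,0)=K$, and $I(\sigma,w)=0$ for $w\neq0$. For a code $c=(\alpha_1,\ldots,\alpha_N)$ of weight $w$, let $U_c$ be the subspace of those $P\in I(\sigma,w)$ for which
\[\partial_cP=\partial_{\alpha_N}\cdots\partial_{\alpha_2}\partial_{\alpha_1}P\]
is defined. Then $\partial_c$ is a linear functional on $U_c$.

\begin{corollary}\label{cortri}
Let $c'$ and $c$ be codes of weight $w$. If $c'$ precedes $c$, then $U_c\subseteq U_{c'}$ and $\partial_{c'}$ vanishes on $U_c$.
\end{corollary}
\begin{proof}
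Apply Lemma \ref{lemsym} at the first move where the codes differ. The symbol along $c'$ is defined and equal to zero there, and so are all later symbols along $c'$.
\end{proof}

\section{Lower bound}\label{seclow}

The purpose of the frame is to make taking the symbol undo the lift, even after symmetrization.

\begin{lemma}\label{lemlift}
Let $\alpha$ be a move of $\sigma$, let $H$ be an admissible graph on $V(\sigma^\alpha)$, and let $G$ be a lift of $H$. Then $[G]\in U_\alpha$ and
\[\partial_\alpha[G]=\kappa\,[H],\]
where $\kappa=\prod_i\lambda_i!$ if $\alpha$ is a partition $\lambda$, and $\kappa=1$ if $\alpha$ is an integer.
\end{lemma}
\begin{proof}
Since $\varphi_\alpha$ preserves order, the substitution $z_v\mapsto y_{\varphi_\alpha(v)}$ sends $M_G/M_{F_\alpha}$ to $M_H$. For an integer move the groups $S(\sigma)$ and $S(\sigma^\alpha)$ are trivial, so nothing more is needed.

Let $\alpha=\lambda$, and let $\mu$ be a partition that equals or precedes $\lambda$. We have
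\begin{equation}\label{eqsum}
\rho_\mu[G]=\sum_{\pi\in S(\sigma)}\ \prod_{u<v}\bigl(y_{\varphi_\mu\pi(u)}-y_{\varphi_\mu\pi(v)}\bigr)^{e_G(u,v)}.
\end{equation}
The map $\varphi_\mu\pi$ divides the active class into sets of sizes $\mu_1,\mu_2,\ldots$. The term of $\pi$ is zero unless these sets are independent in $G$, and hence in $F_\lambda$. By Theorem \ref{thmcol}, this forces $\mu=\lambda$, and the sets must be the rows. In particular, $[G]\in U_\lambda$.

For $\mu=\lambda$, the permutations that remain are those with $\varphi_\lambda\pi=\theta\varphi_\lambda$ for some $\theta\in S(\sigma^\lambda)$. Each $\theta$ arises from exactly $\prod_i\lambda_i!$ of them, and each of these contributes
\[\theta(\rho_\lambda M_G)=\theta(\Delta_\lambda M_H)=\Delta_\lambda\cdot\theta M_H\]
to \eqref{eqsum}. Summing over $\theta$ gives $\rho_\lambda[G]=\kappa\,\Delta_\lambda[H]$.
\end{proof}

The constant $\kappa$ is nonzero in $K$. Applying the lemma along a code $c$, we obtain
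\begin{equation}\label{eqdiag}
[G(c)]\in U_c\qquad\text{and}\qquad\partial_c[G(c)]\neq0.
\end{equation}

\begin{theorem}\label{thmind}
The polynomials $[G(c)]$, where $c$ runs over the codes of $\sigma$ of weight $w$, are linearly independent.
\end{theorem}
\begin{proof}
In a nontrivial linear relation, let $c$ be the first code with a nonzero coefficient. By Corollary \ref{cortri} and \eqref{eqdiag}, every term lies in $U_c$, and $\partial_c$ kills all terms except that of $c$. This is a contradiction.
\end{proof}

\section{Upper bound}\label{secup}

\begin{lemma}\label{lemlead}
For every nonzero $P\in I(\sigma,w)$, there is a unique code $c$ of weight $w$ such that $P\in U_c$ and $\partial_cP\neq0$.
\end{lemma}
\begin{proof}
Uniqueness follows from Corollary \ref{cortri}. For existence, it is enough to show that if $\sigma$ has at least two vertices, then some move $\alpha$ satisfies $P\in U_\alpha$ and $\partial_\alpha P\neq0$. Indeed, we can then repeat the step with $\partial_\alpha P$ until one vertex is left. The polynomial at that stage is a nonzero constant, so the moves have total weight $w$.

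Suppose first that there is an active class, of size $m$ and capacity $p$. The substitution $\rho_{(1^m)}$ only renames the variables. Hence there is a first partition $\lambda$ with $\rho_\lambda P\neq0$. Put $r=\ell(\lambda)$. By Lemma \ref{lemdiv}, $\Delta_\lambda$ divides $\rho_\lambda P$. Comparing degrees in $\eta_r$ gives
\[2(r-1)\lambda_r\leq\lambda_rp.\]
So $\lambda$ is a move, and it has the required properties.

If there is no active class, let $(z_1-z_2)^k$ be the highest power of $z_1-z_2$ that divides $P$. Then $k\leq\min(p_1,p_2)$, and we can take $\alpha=k$.
\end{proof}

We call $c$ the \emph{leading code} of $P$.

\begin{theorem}\label{thmspan}
The polynomials $[G(c)]$, where $c$ runs over the codes of $\sigma$ of weight $w$, span $I(\sigma,w)$.
\end{theorem}
\begin{proof}
Let $P\neq0$ have leading code $c$. By \eqref{eqdiag}, the polynomial
\[P'=P-\frac{\partial_cP}{\partial_c[G(c)]}\,[G(c)]\]
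lies in $U_c$ and is killed by $\partial_c$. By Corollary \ref{cortri}, it is also killed by $\partial_{c'}$ whenever $c'$ precedes $c$. So either $P'=0$, or the leading code of $P'$ comes after $c$. There are finitely many codes, and repeated subtraction therefore ends with zero.
\end{proof}

Theorems \ref{thmind} and \ref{thmspan} together prove Theorem \ref{thmmain}. The last proof also gives a procedure for expanding a polynomial in the basis.

\begin{example}
Take $\sigma=((4,4))$ and $P=[(12)^2(34)^2]$. The graph has no independent set of size three, so $\rho_{(4)}P=\rho_{(3,1)}P=0$. It has four proper colorings with two given colors, and each comes from $2!\,2!$ permutations. Hence $\rho_{(2,2)}P=16(\eta_1-\eta_2)^4$, and the leading code is $(2,2),(2)$. The graph of this code is $(13)(14)(23)(24)$, and the value of $\partial_c$ on its symmetrization is $8$. No later code has weight $4$. This recovers the relation $P=2[(13)(14)(23)(24)]$ from the introduction.
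\end{example}

\section{Transvectants}\label{sectr}

In this section $K$ has characteristic zero. For pairs of variables $x=(x_1,x_2)$ and $y=(y_1,y_2)$, write $\langle x,y\rangle=x_1y_2-x_2y_1$. We need a classical property of the operator $\Omega$.

\begin{lemma}\label{lemomega}
If $Q$ is homogeneous of degree $a$ in $x$ and of degree $b$ in $y$, then
\[\Omega^e\bigl(\langle x,y\rangle^eQ\bigr)\Big|_{y=x}=\prod_{j=1}^e j(a+b+j+1)\cdot Q\big|_{y=x}.\]
\end{lemma}
\begin{proof}
For $e\geq1$, the product rule and Euler's identity give
\[\Omega\bigl(\langle x,y\rangle^eQ\bigr)=\langle x,y\rangle^{e-1}\bigl(e(a+b+e+1)Q+\langle x,y\rangle\,\Omega Q\bigr).\]
The last factor again has degrees $a$ and $b$, and it equals $e(a+b+e+1)Q$ when $y=x$. Now use induction on $e$.
\end{proof}

Give each $v\in V(\sigma)$ a pair of variables $x^{(v)}$. Let $W(\sigma)$ be the space of $S(\sigma)$-invariant polynomials that are homogeneous in each $x^{(v)}$, of degree equal to the capacity of $v$. It is spanned by the products $\prod_vf_{i(v)}(x^{(v)})$, where $i(v)$ is the class of $v$ and $f_i$ runs over the forms of order $p_i$. By polarization, the covariants in Theorem \ref{thmtrans} correspond to the $SL_2$-equivariant linear maps from $W(\sigma)$ to the forms of order $|\sigma|-2w$.

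Each $P\in I(\sigma,w)$ has a unique homogenization $\widehat P\in W(\sigma)$, which reduces to $P$ at $x^{(v)}=(z_v,1)$. The polynomials $\widehat P$ are exactly the highest weight vectors of weight $|\sigma|-2w$ for the subgroup of translations. By complete reducibility, our space of covariants has dimension $\dim I(\sigma,w)$. By Theorem \ref{thmmain}, this is the number of codes of weight $w$. So it remains to prove that the $T(c)$ are linearly independent.

The linear map $\mathcal T_c$ corresponding to $T(c)$ is easy to describe. We run through the mergers in the definition of $T(c)$. At each one, we apply $\Omega^e$ to the two pairs of variables concerned, and then identify them.

\begin{lemma}\label{lemT}
For each code $c$ of weight $w$, there is a constant $\kappa_c\neq0$ such that
\[\mathcal T_c\widehat P=\kappa_c\,(\partial_cP)\,x_2^{|\sigma|-2w}\qquad\text{for all }P\in U_c.\]
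\end{lemma}
\begin{proof}
Write $c=(\alpha_1,\ldots,\alpha_N)$. Let $\sigma_j$ be the type after $j$ moves, and put $P_j=\partial_{\alpha_j}\cdots\partial_{\alpha_1}P$. Let $D_j$ be the graph on $V(\sigma_j)$ formed by the images of the edges of the frames of $\alpha_1,\ldots,\alpha_j$, with loops discarded. Put
\[B_j=\prod_{u<v}\langle x^{(u)},x^{(v)}\rangle^{e_{D_j}(u,v)}.\]
We claim that the mergers of the first $j$ moves turn $\widehat P$ into $B_j\widehat P_j$, times a nonzero constant independent of $P$. Here $P_j$ is homogenized according to the capacities of $\sigma_j$. The case $j=0$ is trivial, and the case $j=N$ is the lemma.

Assume the claim for $j$, and put $\alpha=\alpha_{j+1}$. Let $u$ and $v$ be distinct vertices of $\sigma_j$ in the same fiber of $\varphi_\alpha$. An edge of a later frame joins clusters that are still separate after the move $\alpha$. Hence the number of edges of $G(c)$ between the clusters of $u$ and $v$ is
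\begin{equation}\label{eqedges}
e_{D_j}(u,v)+e_{F_\alpha}(u,v).
\end{equation}

Suppose that $\alpha$ is a partition $\lambda$. The second term of \eqref{eqedges} is zero, since the rows are independent. So at every merger, the order $e$ equals the exponent of the corresponding bracket in what remains of $B_j$. By Lemma \ref{lemomega}, the merger deletes this power of the bracket and identifies the two pairs of variables, up to a nonzero constant. After all the mergers, $\widehat P_j$ has become the homogenization of $\rho_\lambda P_j=\Delta_\lambda P_{j+1}$. The brackets left from $B_j$, together with those coming from $\Delta_\lambda$, make up $B_{j+1}$.

Suppose that $\alpha$ is an integer $k$. There is just one merger, of order $e=e_{D_j}(1,2)+k$. Since $P_j\in U_k$, the product $B_j\widehat P_j$ is divisible by $\langle x^{(1)},x^{(2)}\rangle^e$. Lemma \ref{lemomega} again gives a nonzero constant times $B_{j+1}\widehat P_{j+1}$. This proves the claim.
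\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtrans}]
Let $c$ and $c'$ be codes of weight $w$. By Lemma \ref{lemT}, Corollary \ref{cortri} and \eqref{eqdiag}, the value of $\mathcal T_c$ on the homogenization of $[G(c')]$ is zero if $c$ precedes $c'$, and nonzero if $c=c'$. In a nontrivial linear relation among the maps $\mathcal T_c$, let $c'$ be the last code with a nonzero coefficient. Evaluating the relation on the homogenization of $[G(c')]$ gives a contradiction. So the covariants $T(c)$ are linearly independent, and we have seen that their number equals the dimension.
\end{proof}

\section{Concluding remarks}\label{secrem}

\subsection{Nonvanishing}

Theorem \ref{thmmain} does not give a combinatorial characterization of all graphs with $[G]\neq0$. Its proof does give a sufficient condition. Mulay's condition \cite{Mul} also starts from a division of the vertices into groups, but it requires an edge between every two vertices of different groups. Here a frame is enough.

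\begin{corollary}
Let $K$ have characteristic zero. Let $G$ be a graph on the cells of $\lambda$ that contains $F_\lambda$ and has no edge inside a row. Form $H$ by deleting the edges of $F_\lambda$ and contracting each row. If the symmetrization of $M_H$ over the length-preserving permutations of the rows is nonzero, then $[G]\neq0$. In particular, $[G]\neq0$ if $\lambda$ has distinct parts, or if all edge multiplicities of $H$ are even.
\end{corollary}
\begin{proof}
Let $m$ be the number of cells; we may assume $m\geq2$. Choose $p$ so large that $G$ is admissible for $((m,p))$ and $\lambda$ is a move. Then $H$ is admissible by Lemma \ref{lemcap}, and $G$ is a lift of $H$. So Lemma \ref{lemlift} applies. In the two special cases, $[H]$ is a single graph monomial or a sum of squares of nonzero integer polynomials.
\end{proof}

\subsection{Multiple roots and sums of powers}

Our basis is compatible with two natural families of subspaces.

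\begin{corollary}
Let $m\geq2$, and write $\lambda(c)$ for the first move of a code $c$ of $((m,p))$ of weight $w$.
\begin{itemize}
\item[(a)] The $[G(c)]$ with $\lambda(c)_1<k$ form a basis of the elements of $I(m,p,w)$ that vanish identically when $k$ variables are set equal.
\item[(b)] The $[G(c)]$ with $\ell(\lambda(c))>r$ form a basis of the elements of $I(m,p,w)$ that vanish identically when the variables take at most $r$ distinct values.
\end{itemize}
\end{corollary}
\begin{proof}
Put $\lambda=\lambda(c)$. The columns of $\lambda$ are cliques of $G(c)$. So $G(c)$ has no independent set with more than $\lambda_1$ vertices, and no proper coloring with fewer than $\ell(\lambda)$ colors. Thus the listed polynomials lie in the stated subspaces.

Conversely, let $P\neq0$ lie in one of these subspaces, and let its leading code begin with $\lambda$. Since $\rho_\lambda P\neq0$, we have $\lambda_1<k$ in case (a) and $\ell(\lambda)>r$ in case (b). The subtraction in the proof of Theorem \ref{thmspan} therefore uses only the listed polynomials, and it stays in the subspace.
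\end{proof}

In terms of roots, part (a) describes the semi-invariants that vanish on all forms with a $k$-fold root. In the symbolic notation, part (b) describes those that vanish on all sums of $r$ powers of linear forms.

\subsection{Other symmetry types}

Multiplication by $\prod_{u<v}(z_u-z_v)$ identifies $I(m,p,w)$ with the alternating, translation invariant polynomials of degree $w+\binom m2$ that have degree at most $p+m-1$ in each variable. So we obtain a basis of that space by adding a complete graph to every $G(c)$ and antisymmetrizing.

Pak, Panova and Swanson \cite{PPS} also count, by marked trees, the multiplicities belonging to the other irreducible representations of $S_m$. It would be interesting to attach a graph and a tableau to each of those trees so that the Young symmetrized graph monomials form a basis. We do not know what should replace the frames in that setting.

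\end{document}
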